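\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Zaremba's conjecture beyond the radical bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K(q)$ be the least $M$ for which some reduced fraction $a/q$ has a continued fraction with all partial quotients at most $M$. Zaremba's conjecture predicts $K(q)\le5$. Shulga proved that $K(q)\le\rad(q)-1$ unless $q$ is a power of $2$ or $3$, and recent preprints of Shkredov and Zhang give a large absolute bound.

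We prove that there is an absolute constant $k_0$ such that $K((2m)^k)\le K(m)+2$ whenever $m\ge7$ and $k_0\mid k$. Consequently, every positive integer divides a number all of whose powers satisfy $K\le3$, and for almost every even $n$ all powers of $n^{k_0}$ satisfy $K\le6$.

We also improve the radical bound, with small explicit constants, for general denominators and for prime powers.
\end{abstract}

\maketitle

\section{Introduction and main results}

A reduced fraction $a/q\in(0,1)$ has exactly two expansions
\[
\frac aq=\cfrac1{a_1+\cfrac1{a_2+\dots+\cfrac1{a_r}}}=[a_1,\dots,a_r],\qquad a_i\in\Z_+,
\]
one of which ends in $1$. Let $K(q)$ be the minimum of $\max(a_1,\dots,a_r)$ over all numerators coprime to $q$ and over both expansions. Zaremba \cite{Za} conjectured that $K(q)\le5$ for every $q\ge2$.

Korobov \cite{Ko} obtained $K(q)\ll\log q$ for prime $q$, and the same estimate holds for composite $q$. Niederreiter \cite{Ni} used the Folding Lemma to show that $K(2^k),K(3^k)\le3$ and $K(5^k)\le4$. The constant $5$ was later reached for the powers of $6$ by Yodphotong and Laohakosol \cite{YL}, and for the powers of $12$ and $18$ by Dubno \cite{Du}. The most general result of this method is stated in terms of $\rad(q)$, the product of the primes dividing $q$.

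\begin{theorem}[Shulga \cite{Sh}]\label{radical}
If $q\ge2$ is not a power of $2$ or of $3$, then $K(q)\le\rad(q)-1$.
\end{theorem}

This gives the conjectured constant when $\rad(q)\le6$. As far as we know, these are the only radicals for which $K(n^k)\le5$ has been established for all powers of some base $n$.

In another direction, Bourgain and Kontorovich \cite{BK} proved that $K(q)\le50$ for almost all $q$, in the sense of natural density, and Huang \cite{Hu} lowered $50$ to $5$. Kan \cite{Ka} extended the density one theorem to alphabets of Hausdorff dimension greater than $(\sqrt{40}-4)/3=0.7748\ldots$. The alphabet $\{1,2,3,4\}$ has dimension greater than $0.7889$ \cite{PV} and no congruence obstructions \cite{BK}, so
\begin{equation}\label{kan}
K(q)\le4\quad\text{for almost all }q.
\end{equation}
Such results say nothing about a set as sparse as a geometric progression.

Finally, following work of Moshchevitin, Murphy and Shkredov \cite{MMS}, two preprints of 2026 bound $K(q)$ by an absolute constant. Shkredov \cite{Sk} treats primes and several other classes of denominators, and Zhang \cite{Zh} treats all $q$. The constant is large. Zhang gives no value for it and notes that a constant of reasonable size would require a new idea. We do not use these preprints.

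Our main result replaces the radical by a constant of the conjectured size along geometric progressions with arbitrarily large radicals.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Let $m$ be the denominator of $[a_1,\dots,a_r]$, where $r\ge2$ and $a_1,a_r\ge2$. Then for every positive multiple $k$ of $k_0$,
\[
K\big((2m)^k\big)\le\max(3,\ a_1,\dots,a_{r-1},\ a_r+1).
\]
In particular, $K((2m)^k)\le K(m)+2$ for all $m\ge7$ and all such $k$.
\end{theorem}

For example, the expansions $[2,2]$, $[3,2]$ and $[3,1,2]$ give $K\le3$ for $10^k$, $14^k$ and $22^k$ when $k_0\mid k$. Theorem \ref{radical} gives $9$, $13$ and $21$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every positive integer has a multiple $N$ such that $K(N^k)\le3$ for all $k\ge1$. In particular, Zaremba's conjecture with the constant $5$ holds for all powers of $N$.
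\item For almost every even $n$, all powers $q$ of $n^{k_0}$ satisfy $K(q)\le6$.
\end{enumerate}
\end{corollary}

Indeed, every positive integer divides a Fibonacci number $F\ge8$, and $K(F)=1$, so $N=(2F)^{k_0}$ proves (1). Part (2) follows from \eqref{kan}. Huang's theorem alone would give $7$ in place of $6$.

The next two results place no restriction on parity or on the exponents. Put $\rho(q)=q/\varphi(q)$, where $\varphi$ is Euler's function. Logarithms are natural unless a base is shown.

\begin{theorem}\label{general}
Let $q\ge2$ and $R=\rad(q)$, and let $p$ be any prime that occurs in $q$ with the largest exponent. Then
\[
K(q)\le1+3\sqrt{p\,R\,\rho(R)\log R}.
\]
\end{theorem}

This saves a power of $R$ over Theorem \ref{radical} whenever $p\le R^{1-\delta}$ for a fixed $\delta>0$. For the powers of an even square-free number it gives $R^{1/2+o(1)}$. It gives nothing for prime powers, where we have the following bound instead.

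\begin{theorem}\label{powers}
For all integers $n,k\ge2$ we have $K(n^k)\le17\rho(n)\log n\,\log_2k$.
\end{theorem}

For instance, if $p=10^9+7$ and $k\le10^{100}$, then $K(p^k)<1.2\cdot10^5$. Theorem \ref{radical} gives $p-1$, and Korobov's estimate grows linearly in $k$.

\begin{remark}
Theorem \ref{main} and Corollary \ref{cor} do not follow from a bound by a large absolute constant. Theorems \ref{general} and \ref{powers} are asymptotically weaker than the result of \cite{Zh}; what they add to it is the numerical constants.

We do not prove that $K(q)\le5$ for all $q$. Theorem \ref{main} needs an even base, and the computable constant $k_0$ produced by our proof is enormous. The bound in Corollary \ref{cor}(2) exceeds the conjectured one by $1$. For fixed $p$ and very large $k$, Theorem \ref{radical} remains better than Theorem \ref{powers}.
\end{remark}

\section{Proof of the main result}

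The Folding Lemma \cite{MF,PS1} joins an expansion to its own mirror image and turns a denominator $Q$ into $cQ^2$. Passing from $n^k$ to $n^{2k+1}$ in this way creates the partial quotient $n-1$, which is where the radical comes from. We shall instead join two \emph{different} expansions whose values differ by a fixed multiple of $n^{-e}$. This changes the exponent from $k$ to $2k-e$ and creates no large partial quotient. Such pairs come from the free choice of sign in each fold.

That freedom is well known \cite{PS1}. A related use of exponents that grow more slowly than by doubling appears in the expansion of $\sum X^{-F_h}$ by van der Poorten and Shallit \cite{PS2}. The main work here is to reach a prescribed exponent when each sign can be used only once.

A \emph{word} is a finite sequence $U=(b_1,\dots,b_s)$ of integers of any sign. Put $\bar U=(-b_s,\dots,-b_1)$ and
\[
M(U)=\begin{pmatrix}b_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}b_s&1\\1&0\end{pmatrix}=\begin{pmatrix}q&q'\\p&p'\end{pmatrix},\qquad \langle U\rangle=|q|,\qquad [U]=p/q.
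\]
If $q\ne0$, then $[U]$ is a reduced fraction with denominator $\langle U\rangle$. For positive letters it is the usual continued fraction.

\begin{lemma}[Gluing]\label{glue}
Let $U,V$ be words of length $s$ with $\langle U\rangle=\langle V\rangle=Q>0$. Let $c\in\Z$, suppose that $\tau=c+[V]-[U]\ne0$, and put $W=(\bar U,c,V)$. Then
\[
\langle W\rangle=Q^2|\tau|,\qquad [W]=[\bar U]+\frac{(-1)^s}{Q^2\tau},\qquad [\bar W]=[\bar V]-\frac{(-1)^s}{Q^2\tau}.
\]
If $c=0$, $U=(P,x,S)$ and $V=(P,x',S')$, the same formulas hold for $W=(\bar S,x'-x,S')$.
\end{lemma}

\begin{proof}
We have $M(x,0,y)=M(x+y)$, and hence $M(\bar U,0,U)=M(0)$. In the notation above this gives
\[
M(\bar U)=(-1)^s\begin{pmatrix}q&-p\\-q'&p'\end{pmatrix}.
\]
The first column of $M(c,V)$ is $\pm Q(\tau+p/q,\,1)^T$. So the first column of $M(W)$ is
\[
\pm Q\big(q\tau,\ -q'\tau+(-1)^s/q\big)^T.
\]
This proves the first two formulas. The third is the second applied to $\bar W=(\bar V,-c,U)$. The last assertion follows because cancelling $P$ by means of $M(x,0,y)=M(x+y)$ changes neither $M(W)$ nor $M(\bar W)$.
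\end{proof}

The case $U=V$ is the Folding Lemma, and we call it \emph{folding with $c$}. A \emph{seed} is a word $A=(a_1,\dots,a_r)$ of positive integers with $r\ge2$ and $a_1,a_r\ge2$.

\begin{lemma}\label{seed}
For every $m\ge7$ there is a seed $A$ with $\langle A\rangle=m$ whose letters are at most $K(m)+1$.
\end{lemma}

\begin{proof}
Take an expansion that attains $K(m)$. Replace an initial $(1,x)$ by $(x+1)$, and a final $(x,1)$ by $(x+1)$. The denominator does not change. If at least two letters remain, we are done. Otherwise the numerator was $\pm1$ modulo $m$, so $K(m)\ge m-2$. Since $\varphi(m)\ge4$, there is another numerator. It gives a seed, and the letters of any seed with denominator $m$ are at most $m/2\le K(m)+1$.
\end{proof}

\begin{lemma}\label{normal}
Let $A$ be a seed and let $U=(B_1,c_1,B_2,\dots,c_{k-1},B_k)$, where the blocks $B_i$ are alternately $A$ and $\bar A$, and all $c_i\ne0$. Then $|[U]|$ has a regular expansion in which every partial quotient is of one of the following kinds:
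\begin{enumerate}
\item a positive integer at most $\max(a_1,\dots,a_r)$;
\item $a+1$, where $a\in\{a_1,a_r\}$ and $\pm a$ is adjacent in $U$ to some $c_i=\pm1$;
\item $|c_i|-1$, and then the preceding convergent has denominator divisible by $\langle A\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating all letters changes only the sign of $[U]$, so we may assume that $B_1$ is positive. We remove the signs from left to right using the identity
\[
[X,x,-y,Y]=[X,x-1,1,y-1,-Y],
\]
where $-Y$ is $Y$ with every letter negated. Each junction, when we reach it, has the form $(a,c,-a)$ with $a\in\{a_1,a_r\}$. It becomes
\[
(a,c-1,1,a-1)\quad\text{if }c>0,\qquad\qquad(a-1,1,|c|-1,a)\quad\text{if }c<0,
\]
and the next block becomes positive. For $|c|=1$ these contract to $(a+1,a-1)$ and $(a-1,a+1)$. As $r\ge2$, different junctions affect different letters.

The convergent preceding $|c_i|-1$ is $|[B_1,c_1,\dots,B_i]|$. Modulo $\langle A\rangle$, the upper left entry of each $M(B_j)$ vanishes, so each $M(B_j,c_j)$ is lower triangular. Hence the upper left entry of $M(B_1,c_1,\dots,B_i)$ vanishes too.
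\end{proof}

Fix a seed $A$ with $\langle A\rangle=m$, and put $n=2m$. Let $k\ge2$ be even. Let $E$ be a set of even integers in $[2,k]$, each with a \emph{weight} $\omega_e\in\{1,2\}$. A \emph{family of exponent $k$ and stock $E$} consists of words $U_\eps$, $\eps\in\{\pm1\}^E$, with a common denominator $Q=\langle U_\eps\rangle$, such that the following conditions hold both for $X_\eps=U_\eps$ and for $X_\eps=\bar U_\eps$.
\begin{enumerate}
\item[(F1)] $X_\eps=(\bar A,c_1,A,c_2,\bar A,\dots,c_{k-1},A)$, where $|c_i|\in\{1,2,4\}$, and $|c_i|=1$ only for even $i$.
\item[(F2)] For $e\in E$ we have $|c_{e/2}|=\omega_e$. Changing the sign of $\eps_e$ changes the sign of $c_{e/2}$ and does not change any earlier letter.
\item[(F3)] $[X_\eps]=x_0+\sum_{e\in E}\pm4\eps_e/(\omega_en^e)$, where $x_0$ and the signs do not depend on $\eps$.
\end{enumerate}
By Lemma \ref{glue}, the words $(\bar A,\pm2,A)$ form a family of exponent $2$ with $E=\{2\}$, $\omega_2=2$ and $Q=n^2/2$. This is our starting point.

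\begin{proposition}\label{moves}
Each of the following moves turns a family of exponent $k$ with the indicated denominator into another family. The new exponent is the exponent of $n$ in the new denominator.
\[
\begin{array}{clccl}
&\text{move}&\text{old }Q&\text{new }Q&\text{change of stock}\\[2pt]
\textup{(a)}&\text{fold with }\pm2&n^k/2&n^{2k}/2&\text{add }2k\text{, with weight }2\\
\textup{(b)}&\text{fold with }\pm1&n^k/2&n^{2k}/4&\text{add }2k\text{, with weight }1\\
\textup{(c)}&\text{fold with }4&n^k/4&n^{2k}/4&\text{none}\\
\textup{(d)}&\text{glue at }e,\ \omega_e=2&n^k/4&n^{2k-e}/4&\text{remove }e\\
\textup{(e)}&\text{glue at }e,\ \omega_e=1&n^k/4&n^{2k-e}/2&\text{remove }e\\
\textup{(f)}&\text{fold with }4&n^k/2&n^{2k}&\text{none}
\end{array}
\]
\end{proposition}

\begin{proof}
For the folds, take $W=(\bar U_\eps,c,U_\eps)$. In (a) and (b), the sign of $c$ is the new coordinate $\eps_{2k}$. Both $W$ and $\bar W=(\bar U_\eps,-c,U_\eps)$ begin with $\bar U_\eps$, and $c$ has the even index $k$. This gives (F1) and (F2). Lemma \ref{glue} gives the new denominator and (F3), since $1/(|c|Q^2)=4/(|c|n^{2k})$ in (a) and (b).

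For (d) and (e), fix the coordinates other than $\eps_e$, and let $U,V$ be the two resulting words, with $\eps_e=1$ and $\eps_e=-1$ respectively. By (F2), $U=(P,x,S)$ and $V=(P,-x,S')$, where $P$ contains $e/2$ blocks and $|x|=\omega_e$. By (F3),
\[
\tau=[V]-[U]=\pm\frac8{\omega_en^e},
\]
with a sign that does not depend on the other coordinates. Take $W=(\bar S,-2x,S')$. Lemma \ref{glue} gives (F3) and the denominator $Q^2|\tau|$ in the table.

The word $W$ has $2k-e\ge k$ blocks, and its new letter has modulus $2$ or $4$. The old connecting letters keep the parity of their indices, so (F1) holds. The words $W$ and $\bar W$ agree with $\bar U$ and $\bar V$, respectively, up to the end of block number $k-e/2$. Every other $e'\in E$ satisfies $e'/2<k-e/2$, because $e$ and $e'$ are distinct and at most $k$. So (F2) is inherited.
\end{proof}

An \emph{excursion of length $s$} consists of move (b), then $s$ moves of type (c) or (d), and finally move (e) at the element added by (b). Number the $s$ middle moves $t=s-1,\dots,0$, in this order. Let $e_t$ be the element removed at move $t$, with $e_t=0$ for a move (c). The excursion takes the denominator $n^k/2$ to $n^{k'}/2$, where
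\begin{equation}\label{exc}
k'=2\Big((2^{s+1}-1)k-\sum_{t<s}2^te_t\Big).
\end{equation}
The nonzero $e_t$ may be any distinct elements of weight $2$ in the stock. If all $e_t$ vanish, the excursion is \emph{empty}. It then multiplies the exponent by $2(2^{s+1}-1)$ and leaves the stock unchanged.

We now prepare a stock that makes the sum in \eqref{exc} flexible. Put
\[
j=1000,\quad J=2^j,\quad\theta=1-1/J,\quad L=8jJ,\quad G=L+j+1,\quad\ell=2JG.
\]
A \emph{round} is the following sequence, repeated $2J$ times: $L$ moves (a), then an empty excursion of length $j-1$. Each repetition multiplies the exponent by $\theta2^G$. Hence a round that starts at exponent $k$ ends at $\Pi k$ and adds $kE_0$ to the stock, where
\[
\Pi=\theta^{2J}2^\ell,\qquad E_0=\{\theta^\nu2^h:\ 0\le\nu<2J,\ \nu G<h\le\nu G+L\}.
\]
We call $\nu$ the \emph{class} of $\theta^\nu2^h$. The elements of $E_0$ are distinct integers, and each is determined by its value of $h\in[1,\ell]$.

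\begin{lemma}\label{digits}
Let $\pi\in\{0,1\}$. For every integer $0\le d<2^{5\ell}$ we can write $2^\ell d=\sum2^te$, where the sum is over a set of pairs $(t,e)$ such that the $e\in E_0$ are distinct, the $t\in[0,8\ell)$ are distinct, and all $t\equiv\pi\pmod2$.
\end{lemma}

\begin{proof}
Choose $h_0\in\{1,2\}$ with $\ell-h_0\equiv\pi\pmod 2$, and reserve the pairs
\[
(t,e)=(\ell-2i-h_0,\ 2^{3i+h_0}),\qquad0\le i\le2jJ.
\]
Here the $e$ have class $0$, and $2^te=2^{\ell+i}$. So the reserved pairs can represent any multiple of $2^\ell$ in $[0,2^{\ell+2jJ+1})$. It remains to bring the remainder $\Delta$, initially $2^\ell d$, into this range while keeping it a multiple of $2^\ell$.

The sequence $\theta^\nu$ decreases from $1$ in steps of at most $1/J$, and $\theta^{2J-1}<1/4$. Hence for every integer $a\in(J/4,J]$ there is a class $\nu(a)$ with
\[
(a-1)/J<\theta^{\nu(a)}\le a/J,
\]
and these classes are distinct.

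Suppose that $\Delta\ge2^{\ell+2jJ+1}$. Write $\Delta=y2^b$ with $b\in\Z$ and $3/4\le y<3/2$. Then $\ell+2jJ<b\le6\ell$. There are at least $J/8-1$ disjoint pairs $a<a'$ in $(J/4,J]$ with $a+a'=\lfloor yJ\rfloor$. Each of them satisfies
\begin{equation}\label{gain}
0\le\Delta-\theta^{\nu(a)}2^b-\theta^{\nu(a')}2^b<3\cdot2^b/J\le2^{2-j}\Delta,
\end{equation}
and both subtracted terms are multiples of $2^\ell$. We shall perform one such subtraction at each step. By \eqref{gain} there are at most $5\ell/(j-2)+1$ steps. Since $\ell\le3JL$, the number $u$ of pairs $(t,e)$ that are reserved or used always satisfies
\[
u\le\frac{10\ell}{j-2}+2jJ+3\le\frac{30JL}{998}+L.
\]

For each class $\nu$, the term $\theta^\nu2^b$ is represented by $L/2$ candidates $(t,e)=(b-h,\theta^\nu2^h)$ with $t\equiv\pi\pmod2$, and they all have $0\le t<8\ell$. For our fixed $b$, the candidates of all classes have pairwise distinct $t$ and pairwise distinct $e$. So the $u$ earlier pairs exclude at most $2u$ candidates. The number of classes with no candidate left is therefore at most
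\[
\frac{4u}L\le\frac{120J}{998}+4<\frac J8-1.
\]
Thus for some pair $a<a'$, both $\nu(a)$ and $\nu(a')$ still have a candidate, and the step can be made.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal M=\{2^{a+1}6^b:a,b\ge0\}$. From the initial family, moves (a) and empty excursions of length $1$ lead to any exponent $\mu\in\mathcal M$. Starting there, perform $g\ge2$ rounds. The exponent becomes $\mu\Pi^g$, and the stock contains the disjoint sets $\mu\Pi^iE_0$ for $0\le i<g$.

Put $T=4\ell$ and $\beta=2^T\Pi$, so that $\beta<2^{5\ell}$. Let $0\le y<\beta^g$ be an integer, and write $y=\sum_{i<g}d_i\beta^i$ in base $\beta$. Apply Lemma \ref{digits} to $d_i$ with $\pi\equiv i\pmod2$, and for each resulting pair $(t,e)$ set
\[
e_{Ti+t}=\mu\Pi^ie.
\]
The indices $Ti+t$ are distinct. Indeed, their parity is that of $i$, and for different $i$ of the same parity they lie in disjoint intervals, because $t<2T$. All of them are less than $s=T(g+1)$. Setting the other $e_t$ equal to $0$, we get $\sum_t2^te_t=2^\ell\mu y$.

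Perform this excursion of length $s$, and then move (f). By \eqref{exc} we obtain a family with denominator $n^k$, where
\[
k=2^{\ell+2}\mu z,\qquad z=C\beta^g-2^{-\ell}\Pi^g-y,\qquad C=2^{3\ell+1}.
\]
The number $\Pi$ is divisible by $2^{2J(L+1)}$, and $2J(L+1)\ge\ell/2$. So $2^{-\ell}\Pi^g$ is an integer, and it lies in $(0,\beta^g/2]$. As $y$ varies, $z$ therefore takes every integer value in
\begin{equation}\label{range}
(C-1)\beta^g\le z\le(C-\tfrac12)\beta^g.
\end{equation}

Since $\log6/\log2$ is irrational, the ratio of consecutive elements of $\mathcal M$ tends to $1$. Fix $x_1$ such that $\mathcal M$ meets $[x,(1+\frac1{2C})x]$ for every $x\ge x_1$. Let $k_0$ be a power of $6$ that is divisible by $2^{\ell+2}\mu$ for all $\mu\in\mathcal M$ with $\mu\le2\beta x_1$, and that exceeds $2^{\ell+2}C\beta^2x_1$. It does not depend on the seed.

Given a positive multiple $k$ of $k_0$, choose $g\ge2$ such that
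\[
x=\frac k{2^{\ell+2}(C-\frac12)\beta^g}\in[x_1,\beta x_1),
\]
and then choose $\mu\in\mathcal M\cap[x,(1+\frac1{2C})x]$. The number $z=k/(2^{\ell+2}\mu)$ is an integer. It satisfies \eqref{range}, because $(C-1)(1+\frac1{2C})<C-\frac12$. Hence there is a word of the form (F1) with denominator $n^k$.

In this word all $|c_i|\le4$, and a letter $c_i=\pm1$ can only lie between $a_r$ and $-a_r$. Lemma \ref{normal} gives the first assertion of the theorem. The second then follows from Lemma \ref{seed}.
\end{proof}

\begin{remark}
The two values of a folded series that correspond to opposite signs differ by \emph{twice} a unit fraction. So every gluing contributes a factor $2$, which moves (a)--(f) absorb into the base. This is why the base is even. Move (b) is responsible for the term $a_r+1$. Without that term, Corollary \ref{cor}(2) would hold with the constant $5$.
\end{remark}

\section{Proofs of the explicit bounds}

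For $\xi\in\Q$ and a reduced fraction $y/x\ne\xi$ with $x\ge1$, put
\[
h(\xi;y/x)=\frac1{x^2|\xi-y/x|},\qquad H(\xi)=\sup_{y/x\ne\xi}h(\xi;y/x).
\]
We use two standard facts. If $y/x$ is the convergent preceding a partial quotient $a$, then $a\le h(\xi;y/x)\le a+2$. If $y/x$ is not a convergent, then $h(\xi;y/x)\le2$. In particular, $K(q)\le H(a/q)$ for every reduced fraction $a/q$. The next lemma is Korobov's averaging argument \cite{Ko}.

\begin{lemma}\label{count}
If $N\ge2$ and $M\ge\exp(1)$, then $H(a/N)>M$ for fewer than $(2N\log N)/M$ residues $a$ modulo $N$. In particular, $K(N)\le2\rho(N)\log N$.
\end{lemma}

\begin{proof}
For such an $a$ there are $x,y$ with $0<|xa-yN|<N/(Mx)$, and hence $x<N/M$. For fixed $x$, the integer $xa-yN$ is a nonzero multiple of $\gcd(x,N)$, and each of its values corresponds to $\gcd(x,N)$ residues $a$. So fewer than $2N/(Mx)$ residues occur. Finally, $\sum_{x<N/M}1/x\le\log N$.
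\end{proof}

To prove Theorem \ref{general}, we apply the iteration of \cite{Sh} to $q/D$, where $D$ is a power of $p$, and then divide the resulting fraction by $D$. The division shrinks all the large partial quotients.

\begin{proof}[Proof of Theorem \ref{general}]
If $R\le6$, then $K(q)\le5$ by Theorem \ref{radical} and \cite{Ni}, which is enough. Let $R\ge7$ and write $\rho=\rho(R)$. We claim that for every $D=p^j$ with $j\ge0$,
\begin{equation}\label{claim}
K(q)\le\max(R/D+1,\ 9\rho D\log R).
\end{equation}
For $j=0$ this follows from Theorem \ref{radical}. Let $j\ge1$, and let $v$ be the exponent of $p$ in $q$. If $v<2j$, then Lemma \ref{count} gives $K(q)\le2\rho v\log R\le2\rho D\log R$. So suppose that $v\ge2j$.

Put $q_0=q/D$, which has radical $R$, and define $q_{i-1}=d_iq_i^2$ with $d_i$ square-free. Let $N=q_r$ be the last term that is divisible by $p$ and is at least $7$. If $q_{r+1}\le6$, then $N\le36R\le R^3$. If $p\nmid q_{r+1}$, then $(v-j)/2^r<2$, so every exponent in $N$ is at most $v/2^r<4$. Again $N\le R^3$. By Lemma \ref{count}, $K(N)\le6\rho\log R$.

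Take a seed for $N$ from Lemma \ref{seed}, and fold it successively with $d_r,\dots,d_1$. We obtain a word as in Lemma \ref{normal}, with denominator $q_0$ and all $|c_i|\le R$. Let $\xi$ be the absolute value of its fraction. By that lemma,
\[
h(\xi;y/x)\le
\begin{cases}
K(N)+4&\text{if }p\nmid x,\\
\max(K(N)+4,\ R+1)&\text{if }p\mid x.
\end{cases}
\]
Since $p\mid q_0$, the fraction $\xi/D$ has denominator $q$. For a reduced fraction $y/x\ne\xi/D$, put $g=\gcd(x,D)$. Then $Dy/x$ has denominator $x/g$, and
\[
h(\xi/D;y/x)=\frac D{g^2}\,h(\xi;Dy/x).
\]
If $p$ divides $x/g$, then $g=D$. It follows that
\[
H(\xi/D)\le\max\big((R+1)/D,\ D(K(N)+4)\big),
\]
which proves \eqref{claim}.

Now put $Z=3\sqrt{pR\rho\log R}$. If $Z\ge R$, the theorem follows from Theorem \ref{radical}. Otherwise let $D$ be the largest power of $p$ with $D\le pR/Z$. Then $R/D<Z$ and $9\rho D\log R\le Z$, so \eqref{claim} completes the proof.
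\end{proof}

For Theorem \ref{powers} we glue fractions that differ by $1/n$. We must check that the partial quotients do not accumulate under repeated gluing. Identify the points of $\Q\cup\{\infty\}$ with primitive vectors in $\Z^2$, up to sign. For $w\ne u,v$ put
\[
h_w(u,v)=\frac{|\det(u,v)|}{|\det(w,u)\det(w,v)|},\qquad H(u,v)=\sup_{w\ne u,v}h_w(u,v).
\]
If $\gamma\in\mathrm{SL}_2(\Z)$ sends $w$ to $\infty$, then $h_w(u,v)=|\gamma u-\gamma v|$. So $h_w$ satisfies the triangle inequality. Also $H(\infty,\xi)=H(\xi)$.

Fix $n\ge18$, $N=n^2$ and $M\ge2$. Call $u$ and $v$ \emph{linked} if there is a chain $u=v_0,v_1,\dots,v_s=v$ with $s\ge1$ such that
\[
|\det(v_{i-1},v_i)|=N,\qquad H(v_{i-1},v_i)\le M,\qquad h_{v_i}(v_{i-1},v_{i+1})\in\{1/n,1\},
\]
where the last condition is imposed for $0<i<s$. This relation is symmetric and invariant under $\mathrm{SL}_2(\Z)$.

\begin{lemma}\label{chain}
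\begin{enumerate}
\item If $u$ and $v$ are linked, then $H(u,v)\le17M/8$.
\item If $u$ and $u'$ are both linked to $v$, and $h_v(u,u')\in\{1/n,1\}$, then $u$ and $u'$ are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the signs of the vectors so that $\det(v_{i-1},v_i)=N$. Then $v_{i-1}+v_{i+1}=c_iv_i$ with $c_i\in\Z$, and
\[
|c_i|=Nh_{v_i}(v_{i-1},v_{i+1})\ge n.
\]
For a point $w$, put $x_i=|\det(w,v_i)|$. Then $x_{i-1}+x_{i+1}\ge nx_i$. Let $x_j$ be minimal. By induction, $x_{i+1}\ge(n-1)x_i$ for $i>j$, and symmetrically for $i<j$. Hence, as we move away from $j$ in either direction, each of the terms $h_w(v_{i-1},v_i)=N/(x_{i-1}x_i)$ is at most $1/(n-1)$ times the one before.

If $x_j>0$, the triangle inequality gives
\[
h_w(v_0,v_s)\le2M\frac{n-1}{n-2}\le\frac{17M}8.
\]
If $x_j=0$, then $w=v_j$, and $x_{j\pm1}=N$ and $x_{j\pm2}\ge nN$ whenever these are defined. Hence
\begin{equation}\label{tail}
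h_w(v_{j+1},v_s)\le\frac2{nN}\quad(j<s),\qquad h_w(v_0,v_{j-1})\le\frac2{nN}\quad(j>0).
\end{equation}
For $0<j<s$ this gives $h_w(v_0,v_s)\le2$, and (1) follows.

For (2), let $z$ and $z'$ be the neighbours of $v$ in the two chains. By \eqref{tail}, the numbers $h_v(z,z')$ and $h_v(u,u')$ differ by at most $4/(nN)<1/N$. Both are integer multiples of $1/N$, the first by the relation at the start of the proof. So they are equal, and the two chains can be concatenated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
For $n\le17$, Theorem \ref{radical} and \cite{Ni} give $K(n^k)\le16$, which is enough because $\rho(n)\log n>1$. For $k=2$, use Lemma \ref{count}. So let $n\ge18$ and $k\ge3$. Put
\[
r=\lceil\log_2k\rceil-1,\qquad M=8r\rho(n)\log n.
\]
Iterating $k\mapsto\lceil k/2\rceil$ shows that $k$ is reached from $2$ in $r$ steps of the form $i\mapsto2i$ or $i\mapsto2i-1$.

For a reduced fraction $\xi=a/Q$, let $\xi^*=a^*/Q$, where $aa^*\equiv-1\pmod Q$. This is an involution on fractions modulo $1$. The map
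\[
z\mapsto\xi^*-\frac1{Q^2(z-\xi)}
\]
belongs to $\mathrm{SL}_2(\Z)$ and sends $\xi$ to $\infty$. Call a fraction \emph{good} if it is linked to $\infty$; this depends only on its class modulo $1$. By Lemma \ref{chain}(2), for $\tau\in\{1/n,1\}$,
\begin{equation}\label{step}
\text{if $\xi$ and $\xi+\tau$ are good, then so is }\ \xi^*-\frac1{Q^2\tau}.
\end{equation}
If $Q=n^i$ with $i\ge2$, the new fraction has denominator $n^{2i}$ for $\tau=1$ and $n^{2i-1}$ for $\tau=1/n$. In both cases its numerator is $-1$ modulo $n$.

For $0\le j<r$, the maps $\alpha\mapsto(\alpha+j/n)^*$ and $\alpha\mapsto(\alpha+j/n)^*+1/n$ permute the reduced fractions with denominator $N=n^2$, modulo $1$. We have $2r\cdot(2N\log N)/M=\varphi(N)$. So by Lemma \ref{count} there is an $\alpha$ whose $2r$ images all satisfy $H\le M$, and are therefore good. Apply \eqref{step} to $\xi=(\alpha+j/n)^*$, with the value of $\tau$ required by the first step. We obtain a progression of $r$ good fractions with difference $1/n$.

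Suppose now that $\xi+j/n$ is good for $0\le j<s$, where $\xi=a/Q$, $n^2\mid Q$ and $a\equiv-1\pmod n$. Since $(Q/n)^2\equiv0\pmod Q$ and $(a^*)^2\equiv1\pmod n$, we have
\[
(\xi+j/n)^*\equiv\xi^*+j/n\pmod1.
\]
Hence \eqref{step} produces another progression of the same kind. Its length is $s$ if $\tau=1$, and $s-1$ if $\tau=1/n$.

After the remaining $r-1$ steps, at least one good fraction with denominator $n^k$ is left. By Lemma \ref{chain}(1),
\[
K(n^k)\le17M/8\le17\rho(n)\log n\,\log_2k.\qedhere
\]
\end{proof}

\end{document}
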